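# Word equations with length equalities: the case of three unknowns

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that one can decide whether a system of word equations and length equalities in three unknowns has a solution. More unknowns are allowed if the word equations leave at most three degrees of freedom to their lengths. For two unknowns, arbitrary Presburger constraints on the lengths are allowed. The proof turns the equations into a square complex and folds it along the Euclidean algorithm.

## 0. Introduction

### 0.1 Length constraints

Let $A$ be a finite alphabet and $X$ a finite set of unknowns. A *word equation* is an expression $U=V$ with $U,V\in(A\cup X)^*$. A *solution* $w$ assigns a word of $A^*$ to each unknown so that $w(U)=w(V)$. Its *length vector* is $\ell(w)=(|w(x)|)_{x\in X}$. A *length equality* is a condition $|w(U)|=|w(V)|$, that is, an affine equation on $\ell(w)$ with integer coefficients.

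Makanin [Mak] proved that solvability of word equations is decidable. The same question with length equalities goes back to Matiyasevich [Mat] and to Büchi and Senger [BS]. It does not reduce to linear arithmetic, because the length vectors of the solutions of an equation need not form a Presburger set [LM]. Gambhir [Gam] recently proved it undecidable when the number of unknowns is unrestricted.

This leaves open the case of few unknowns. Lin and Majumdar [LM] proved decidability for regular-oriented equations, a special class of quadratic equations (those in which each unknown occurs at most twice). The result closest to ours is due to Day and Konefal [DK], who treat quadratic equations in at most two unknowns. We remove the restriction on occurrences and allow a third unknown.

**Theorem 1.** *The following problem is decidable.*

- *Input: a finite system of word equations and length equalities, in at most three unknowns.*
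- *Question: does the system have a solution?*

### 0.2 Lengths in a plane

Given a system of word equations $\mathcal E$, comparing the lengths of the two sides of each equation defines an affine subspace $\Pi(\mathcal E)\subset\mathbb Q^X$. It contains the length vectors of all solutions. We write $d(\mathcal E)$ for its dimension. Our argument depends on this dimension rather than on $|X|$.

**Theorem 2.** *The following problem is decidable.*

- *Input: a finite system of word equations $\mathcal E$ with $d(\mathcal E)\le3$, and a Presburger set $\Phi\subset\mathbb N^X$ such that $\Phi\cap\Pi(\mathcal E)$ lies in a finite union of affine planes.*
- *Question: does $\mathcal E$ have a solution with length vector in $\Phi$?*

**Corollary 3.** *For any number of unknowns, one can decide the solvability of*

1. *systems $\mathcal E$ with $d(\mathcal E)\le3$, together with length equalities;*
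2. *systems $\mathcal E$ with $d(\mathcal E)\le2$, together with arbitrary Presburger constraints on the lengths.*

The first assertion contains Theorem 1. It also covers four unknowns, provided some unknown occurs a different number of times on the two sides of some word equation. The second assertion covers all systems in two unknowns. We do not treat three unknowns constrained by inequalities alone, and we claim no good complexity bound.

### 0.3 Geometric aspects

We compute an upper bound on the length of a shortest solution. In the essential case its length vector is $\ell_0+pu+qv$, where $\ell_0,u,v$ are known and $p,q\in\mathbb N$ are not. We cut the unknowns into pieces of length about $p$ or $q$. The equations then become the squares of a $2$-complex whose first Betti number is at most $3$.

Each step of the subtractive Euclidean algorithm on $(p,q)$ transforms this complex without increasing the number of squares. Once that number stabilises, the squares form a closed surface, and the bound on the Betti number makes it a torus.

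When a system of equations recurs, we get a substitution that maps solutions to solutions. The main point is that it changes the affine function defining our plane by a *constant*. If the constant is zero, we can shorten the solution. If it is not, the plane can be replaced by a congruence condition, and Makanin's algorithm applies.

Several ingredients have familiar ancestors. Folding is due to Stallings [Sta], and removing periods from a shortest solution to Bulitko [Bul]. Boshernitzan [Bos] showed that interval exchanges whose lengths generate a group of rank two are particularly tame. The substitutions of Section 5 are of the same kind as the diagonal changes of [FZ, DU].

### 0.4 Organisation of the paper

Section 1 collects the results we quote and treats lengths on a line. Sections 2 and 3 introduce square systems and the Euclidean moves. Sections 4 and 5 give three situations in which a shortest solution can be bounded. Section 6 shows that the moves always lead to one of them or to a line.

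## 1. Preliminaries

### 1.1 Words and linear sets

We use the following extension of Makanin's theorem.

**Theorem 1.1** (Schulz [Sch]). *One can decide whether a finite system of word equations has a solution in which each unknown belongs to a given regular language.*

When there is such a solution, exhaustive search finds one. The only regular constraints we need are congruences and lower bounds on lengths.

If $\alpha y=y\beta$ with $\alpha$ non-empty, then $y$ and $\alpha y$ are prefixes of $\alpha^\omega=\alpha\alpha\cdots$. By the theorem of Fine and Wilf [FW], if $\alpha^\omega$ and $\gamma^\omega$ have a common prefix of length $|\alpha|+|\gamma|$, then $\alpha$ and $\gamma$ commute.

By [GS], a Presburger subset of $\mathbb N^X$ is effectively a finite union of *linear sets* $\ell_0+\mathbb Nu_1+\dots+\mathbb Nu_k$, with $\ell_0,u_i\in\mathbb N^X$ and $u_i\neq0$. The periods $u_i$ can be taken linearly independent. Indeed, suppose $\sum_{I}a_iu_i=\sum_Ja_ju_j$, with $I,J$ disjoint and non-empty and all coefficients positive integers. Every element then has an expression in which some $u_i$, $i\in I$, has coefficient less than $a_i$. So the set is a finite union of linear sets with fewer periods.

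### 1.2 Lengths on a line

**Lemma 1.2.** *Given any system $\mathcal E$ and $\ell_0,u\in\mathbb N^X$, one can decide whether $\mathcal E$ has a solution with length vector in $\ell_0+\mathbb Nu$, and find one if so.*

*Proof.* For the length vector $\ell_0+nu$, write each unknown $x$ as $u_x$ unknown blocks of length $n$, followed by $(\ell_0)_x$ letters. Try all values of these letters. Let $C$ be the total number of letters now appearing in the equations. The values $n\le C$ can be checked directly.

For $n>C$, the two sides of an equation must contain equally many blocks and equally many letters. The $i$-th blocks of the two sides are then shifted by an amount which is at most $C$ and does not depend on $n$. So the equations are equivalent to finitely many conditions of two kinds:

- for all $t$ for which both are defined, letter $t$ of one block equals letter $t+s$ of another, where $s$ is fixed and $|s|\le C$;
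- conditions on the first $C$ and last $C$ letters of the blocks.

Read the tuple of all $k$ blocks as one word of length $n$ over $A^k$. The conditions define a computable regular language, and we test whether it contains a word longer than $C$. ∎

## 2. Square systems

### 2.1 Setting

Until Section 6.2, we fix a system $\mathcal E$ with $d(\mathcal E)\le3$ and a linear set
$$\ell_0+\mathbb Nu_0+\mathbb Nv_0\subset\Pi(\mathcal E)$$
with $u_0,v_0$ independent. A solution is *admissible* if its length vector lies in this set. We assume that admissible solutions exist, and fix one, $\sigma$, that minimises $\sum_x|\sigma(x)|$.

A number is *bounded*, or $O(1)$, if its absolute value is at most a number computable from $(\mathcal E,\ell_0,u_0,v_0)$. A finite object is bounded if the length of its description is. A bounded object may depend on $\sigma$, but it belongs to a finite list that can be computed without knowing $\sigma$. Hence anything computable from bounded objects is bounded. Our goal is the following.

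**Proposition 2.1.** *The solution $\sigma$ is bounded.*

By minimality, it is enough to produce some bounded admissible solution.

Choose an affine function $\lambda$ on $\mathbb Q^X$ with integer coefficients such that
$$\Pi(\mathcal E)\cap\{\lambda=0\}=\ell_0+\mathbb Qu_0+\mathbb Qv_0 .$$
When $d(\mathcal E)=2$, take $\lambda=0$. Choose also $m\ge1$ such that $m\bigl(\mathbb Z^X\cap(\mathbb Qu_0+\mathbb Qv_0)\bigr)\subset\mathbb Zu_0+\mathbb Zv_0$.

### 2.2 Square systems and models

**Definition 2.2.** A *square system* $\mathcal S$ is a system of word equations whose unknowns are the oriented edges of a finite connected $2$-complex $K$, with the following structure.

- Each edge $e$ has a *holonomy* $\operatorname{hol}(e)\in\mathbb N^2\setminus\{0\}$. It is *horizontal* if $\operatorname{hol}(e)=(1,0)$ and *vertical* if $\operatorname{hol}(e)=(0,1)$.
- Each $2$-cell is a *square*. It is bounded by two directed paths $hv$ and $v'h'$ with the same endpoints, where $h,h'$ are horizontal and $v,v'$ vertical. It carries one equation
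$$\alpha\,h\,\beta\,v\,\gamma=\alpha'\,v'\,\beta'\,h'\,\gamma' \tag{1}$$
whose Greek letters are words in $A^*$. We call $h,h',v',v$ its *bottom, top, left* and *right* sides. They need not be distinct.
- Every other equation is a *periodicity equation* $\alpha e=e\beta$, where $e$ is an edge and $\alpha,\beta\in A^+$. Such an edge is called *periodic*.

An edge is *active* if it is a side of a square, and *inactive* otherwise.

Holonomy extends linearly to chains and induces a map $H_1(K;\mathbb Q)\to\mathbb Q^2$. For a solution $w$ and a chain $z=\sum z_ee$, we put $|z|_w=\sum z_e|w(e)|$. By (1), the length vectors of two solutions differ by a $1$-cocycle of $K$. In particular, $|z|_w$ does not depend on $w$ when $z$ is a rationally null-homologous cycle.

**Definition 2.3.** A *model* consists of

- a square system $\mathcal S$, and for each $x\in X$ a word $\theta(x)$ in the edges and the letters of $A$;
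- a solution of $\mathcal S$, still denoted by $\sigma$, that gives the original $\sigma$ through $\theta$;
- a basis $\mathbf u,\mathbf v\in\mathbb Nu_0+\mathbb Nv_0$ of the lattice $\mathbb Zu_0+\mathbb Zv_0$, and $p,q\in\mathbb N$ such that the original length vector is $\ell_0+p\mathbf u+q\mathbf v$.

We require the following.

- **(M1)** For each solution $w$ of $\mathcal S$, $w\circ\theta$ is a solution of $\mathcal E$.
- **(M2)** The edges of $\theta(x)$ form a closed directed path, possibly trivial, of holonomy $(\mathbf u_x,\mathbf v_x)$. These paths span $H_1(K;\mathbb Q)$, which has dimension at most $3$.
- **(M3)** Every edge lies on a closed directed path.

The *error* of an edge $e$ is $|\sigma(e)|-\operatorname{hol}(e)\cdot(p,q)$. The model is *bounded* if $\mathcal S$, $\theta$, $\mathbf u$, $\mathbf v$ and the errors are bounded.

**Lemma 2.4.** *If $\mathbf u,\mathbf v$ and one of $p$, $q$, $|p-q|$ are bounded, then $\sigma$ is bounded.*

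*Proof.* The length vector of $\sigma$ lies in a linear set with bounded base point and with the single period $\mathbf v$, $\mathbf u$ or $\mathbf u+\mathbf v$. This set is contained in $\ell_0+\mathbb Nu_0+\mathbb Nv_0$. Lemma 1.2 gives a bounded admissible solution. ∎

We shall often need $p$, $q$ and $|p-q|$ to be *large*, meaning greater than a threshold computable from the bounded data at hand. By Lemma 2.4, we are done whenever this fails. **We therefore assume it for every bounded model we meet.**

### 2.3 Lengths and homology

Consider a bounded model. For a solution $w$ of $\mathcal S$, put
$$\Lambda(w)=\lambda(\ell(w\circ\theta)),\qquad L(w)=\sum_x|w(\theta(x))| .$$
Then $\Lambda(w)=|g|_w+\text{const}$, where $g$ is an integer combination of the cycles $\theta(x)$. The linear part of $\lambda$ vanishes on $\mathbf u$ and $\mathbf v$, so $\operatorname{hol}(g)=0$.

We say that $w$ is *on the grid* if $\Lambda(w)=0$ and $|w(e)|\equiv|\sigma(e)|\pmod m$ for every edge $e$. In this case, the choice of $\lambda$ and $m$ gives
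$$\ell(w\circ\theta)=\ell_0+p(w)\mathbf u+q(w)\mathbf v$$
for some integers $p(w),q(w)$. If both are non-negative, then $w\circ\theta$ is admissible.

**Lemma 2.5.**

1. *The kernel of $\operatorname{hol}:H_1(K;\mathbb Q)\to\mathbb Q^2$ has dimension at most $1$.*
2. *If $\xi\ne0$ is a cocycle with values in $\mathbb N$, then $\sum_x\xi(\theta(x))\ge1$.*
3. *If $z$ is a bounded cycle, then $|z|_w=\operatorname{hol}(z)\cdot(p(w),q(w))+O(1)$, uniformly over all $w$ on the grid.*

*Proof.* (1) The map is onto, because $\mathbf u$ and $\mathbf v$ are independent. Its source has dimension at most $3$.

(2) Otherwise $\xi$ vanishes on each $\theta(x)$, hence on all cycles. By (M3) and non-negativity, $\xi=0$.

(3) The cocycles $e\mapsto|w(e)|-|\sigma(e)|$ and $e\mapsto\operatorname{hol}(e)\cdot(p(w)-p,\,q(w)-q)$ agree on each $\theta(x)$, hence on $z$. The errors are bounded, which gives the formula. ∎

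### 2.4 Folding

An equation
$$c_0e_1c_1\cdots e_kc_k=d_0e'_1d_1\cdots e'_kd_k\qquad(c_i,d_i\in A^*)$$
is *parallel* if $e_1\cdots e_k$ and $e_1'\cdots e'_k$ are directed paths with the same origin and $\operatorname{hol}(e_i)=\operatorname{hol}(e_i')$ for all $i$.

**Lemma 2.6.** *Let $\mathcal S$ be a bounded square system. Let $\sigma$ be a solution with bounded errors relative to large integers $p,q$, and suppose that it satisfies a bounded family of parallel equations. Let $K'$ be obtained from $K$ by identifying $e_i$ with $e'_i$ in each of them, and write $\bar e$ for the image of an edge $e$.*

*Then $H_1(K;\mathbb Q)\to H_1(K';\mathbb Q)$ is onto. Moreover, there are a bounded square system $\mathcal S'$ on $K'$ and a bounded substitution $e\mapsto a_e\bar e\,b_e$, with $a_e,b_e\in A^*$, such that:*

1. *every solution of $\mathcal S'$ gives a solution of $\mathcal S$ and of the parallel equations;*
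2. *$\sigma$ comes from a solution of $\mathcal S'$ with bounded errors;*
3. *$\bar e$ is periodic if $e$ is periodic, or if $e$ occurs in a parallel equation $\alpha Y=Y\beta$ with $\alpha\in A^+$.*

*Proof.* Make the identifications in the order $i=1,2,\dots$. Each one identifies two edges with a common origin, so it is surjective on fundamental groups.

The words $\sigma(c_0e_1)$ and $\sigma(d_0e'_1)$ are prefixes of the same word, and their lengths differ by $O(1)$. Up to symmetry, $\sigma$ therefore satisfies $c_0e_1=d_0e_1'o$ for a bounded word $o$. It also satisfies the shorter parallel equation $oc_1e_2\cdots=d_1e'_2\cdots$, and these two equations imply the original one. By induction, we replace the parallel equations by bounded equations
$$\alpha e\beta=\alpha'e'\beta', \tag{2}$$
one for each pair $(e,e')=(e_i,e'_i)$, all satisfied by $\sigma$.

We treat these one at a time. Suppose $e\ne e'$. In the common value of the two sides, the occurrences of $\sigma(e)$ and $\sigma(e')$ overlap in all but $O(1)$ letters. Introduce an unknown $f$ for the overlap, and substitute $e=afb$ and $e'=a'fb'$ everywhere, with bounded words $a,b,a',b'$ read from $\sigma$. Then (2) becomes an identity. Equations of the forms (1) and (2) keep their form.

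Suppose $e=e'$. Cancel the common constant prefix and suffix. If $|\alpha|=|\alpha'|$, the equation disappears. Otherwise it becomes a periodicity equation.

The substitutions do not change the shift between two occurrences of one unknown. So periodicity equations remain periodicity equations after cancellation. Finally, all the equations (2) coming from $\alpha Y=Y\beta$ have $e=e'$ and shift $|\alpha|$. This proves assertion 3. ∎

### 2.5 From equations to square systems

**Proposition 2.7.** *Either $\sigma$ is bounded, or there is a bounded model.*

*Proof.* Take $\mathbf u=u_0$, $\mathbf v=v_0$, and write $\ell(\sigma)=\ell_0+p\mathbf u+q\mathbf v$. By Lemma 2.4, we may assume that $p$ and $q$ are large.

Cut $\sigma(x)$ into $\mathbf u_x$ pieces of length $p$, then $\mathbf v_x$ pieces of length $q$, then a word of length $(\ell_0)_x$. Make the pieces into horizontal and vertical edges, and keep the last word as a constant. This defines $\theta(x)$. Let its edges form a loop at a common base vertex.

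Let $U=V$ be an equation of $\mathcal E$. Since $\mathbf u$ and $\mathbf v$ are parallel to $\Pi(\mathcal E)$, the words $\theta(U)$ and $\theta(V)$ contain equally many edges of each of the two types. So their sequences of types differ by a bounded number of transpositions of neighbours.

Starting from $\theta(U)$, we carry out these transpositions one after the other. To transpose a factor $h\,c\,v$, with $c\in A^*$, add a vertex, two edges $v',h'$, and a square with equation $h\,c\,v=v'c'h'$. The values of $v',c',h'$ are obtained by cutting $\sigma(hcv)$ into pieces of lengths $q,|c|,p$. Factors $v\,c\,h$ are treated symmetrically.

We end with a word $U^*$ which equals $\theta(U)$ as a consequence of the squares, and such that $U^*=\theta(V)$ is parallel. Adding the squares has not changed the homotopy type. Do this for all the equations, and apply Lemma 2.6.

Conditions (M1) and (M3) hold. The loops $\theta(x)$ span the homology, and $\theta(U)$ is homologous to $\theta(V)$ for each equation. So the homology has dimension at most $d(\mathcal E)\le3$. ∎

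## 3. Euclidean moves

Consider a bounded model with $p>q$. We define the *horizontal move*, which gives a bounded model with parameters $(p-q,q)$ and basis $(\mathbf u,\mathbf u+\mathbf v)$. When $q>p$, the *vertical move* is defined by exchanging the two directions. All statements below have a symmetric counterpart.

Let $h$ be an active horizontal edge.

- If $h$ is the bottom of some square, factor it as $h=v_ht_h$, with $|\sigma(v_h)|=q$.
- If $h$ is the top of some square, factor it as $h=t_h'v_h'$, with $|\sigma(v'_h)|=q$.

Replace $h$ by the resulting path or pair of paths, and use one of them for $h$ in $\theta$. If there are two, fill them with a new square, with equation $t'_hv'_h=v_ht_h$. The edges $t_h,t'_h$ are declared horizontal and $v_h,v_h'$ vertical. On all other edges, the holonomy $(i,j)$ becomes $(i,i+j)$. The errors relative to $(p-q,q)$ are bounded.

Delete the old squares, and rewrite each equation (1) as
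$$\alpha\,v_ht_h\,\beta\,v\,\gamma=\alpha'\,v'\,\beta'\,t'_{h'}v'_{h'}\,\gamma'. \tag{3}$$
This equation is parallel. Rewrite each periodicity equation of $h$ once for each factorisation of $h$. These equations are parallel too. Now apply Lemma 2.6.

The result is a bounded model. Conditions (M1) and (M3) are immediate. For (M2), the complex just before folding is homotopy equivalent to the $1$-skeleton of $K$. Folding is onto in homology, and it kills the boundaries of the old squares. So the new homology is a quotient of the old one.

**Definition 3.1.** A square system is *horizontally regular* if each active horizontal edge is the bottom of exactly one square and the top of exactly one square. *Vertical regularity* is defined with left and right sides. The system is *regular* if it is both.

We write $n$ for the number of squares, and $\nu_h,\nu_v$ for the numbers of periodic active edges that are horizontal and vertical.

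**Lemma 3.2.** *Let $\mathcal S\to\mathcal S'$ be a horizontal move.*

1. *We have $n'\le n$. If $n'=n$, then $\mathcal S$ and $\mathcal S'$ are horizontally regular.*
2. *If $\mathcal S$ is regular, then $\mathcal S'$ is regular and $n'=n$. In this case $\mathcal S'$ has at least $\nu_h$ squares whose four sides are periodic, and*
$$\nu_h'\ge\nu_h,\qquad\nu_v'\ge\max(\nu_h,\nu_v).$$

*Proof.* The new squares correspond to the edges that are both a bottom and a top. There are at most $n$ such edges, with equality exactly when $\mathcal S$ is horizontally regular.

In that case, each new edge occurs in exactly one equation (3). Folding thus matches the edges $t_h$ bijectively with the edges $t'_h$. These are the tops and the bottoms of the new squares, so $\mathcal S'$ is horizontally regular. No two old vertical edges are identified.

The left side of the new square of $h$ is the left side of the old square with bottom $h$. Its right side is the right side of the old square with top $h$. So vertical regularity is preserved, and then $\nu'_v\ge\nu_v$.

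If $h$ is periodic, the four sides of its new square are periodic by Lemma 2.6(3). In a regular system, distinct squares have distinct bottoms and distinct left sides. This gives the other two inequalities. ∎

## 4. Periodicity and twists

### 4.1 Periodic systems

**Proposition 4.1.** *If every active edge of a bounded model is periodic, then $\sigma$ is bounded. This applies in particular when there are no squares.*

*Proof.* Let $M$ be a bounded common multiple of the lengths $|\alpha|$ in the periodicity equations. Under $\sigma$, each periodic edge has period $M$, and so does the common value of the two sides of each periodicity equation.

Consider an equation (1), with the common constant prefix and suffix cancelled. Say $p>q$. The occurrences of $v',h,h',v$ cover the common value of its sides, and each overlaps the next in at least $M$ letters. So this value has period $M$ too.

Now consider the following conditions on non-negative integers $p',q'$ and $y_e$, one for each edge $e$:

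- $y_e\equiv|\sigma(e)|\pmod M$;
- with edge lengths $y_e$, the two sides of each equation have the same length;
- with edge lengths $y_e$, the words $\theta(x)$ have length vector $\ell_0+p'\mathbf u+q'\mathbf v$.

They form a bounded Presburger formula. It is satisfied by the data of $\sigma$, so it has a bounded solution.

For a periodic edge $e$, extend $\sigma(e)$ to an infinite word of period $M$, and let $w(e)$ be its prefix of length $y_e$. The other edges occur in no equation, and we give them any value of length $y_e$.

In each equation, every constant and every edge starts at the same position modulo $M$ as under $\sigma$. The two sides are therefore prefixes of one infinite word of period $M$, and they have the same length. So $w$ is a solution, and $w\circ\theta$ is bounded and admissible. ∎

### 4.2 Returning to the plane

The next lemma explains how a congruence can replace the condition $\Lambda=0$. A *bounded map* between sets of solutions is one given by a bounded substitution.

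**Lemma 4.2.** *In a bounded model, let $\mathcal W$ be the solution set of a bounded system that contains $\mathcal S$ and is satisfied by $\sigma$. Let $\tau,\pi,\rho,\pi'$ be bounded maps such that $\tau$ and all the maps $\phi_N=\pi\rho^N\pi'$, $N\geq0$, send $\mathcal W$ to itself. Assume that on $\mathcal W$:*

1. *$\tau$ preserves edge lengths modulo $m$, and so does $\phi_N$ when $m$ divides $N$;*
2. *$\Lambda(\tau w)=\Lambda(w)+c$ for a constant $c\ne0$;*
3. *$\Lambda(\phi_Nw)=\Lambda(w)+c'+N\,s(w)$, where $c'$ is a constant multiple of $c$, and $s(w)$ is an integer with $c\,s(w)<0$ whenever $w$ has no empty value.*

*Then for every bounded $B\ge1$ there is a bounded $w\in\mathcal W$, with all edge lengths at least $B$, having the following property. For every multiple $N$ of $mc$ above a bounded threshold, $\tau^k\phi_Nw$ is on the grid for some $k\ge0$ with $k=O(N)$.*

*Proof.* Require each edge to have length at least $B$, congruent modulo $mc$ to its length under $\sigma$. These are regular constraints, and $\sigma$ satisfies them because $p$ and $q$ are large. By Theorem 1.1, some bounded $w\in\mathcal W$ satisfies them too.

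We have $\Lambda(w)\equiv\Lambda(\sigma)=0\pmod c$. For $N$ as in the statement, $\Lambda(\phi_Nw)$ is therefore a multiple of $c$, and its sign is opposite to that of $c$. Take $k=-\Lambda(\phi_Nw)/c$. ∎

### 4.3 Twists

In the rest of this section, we consider a bounded, horizontally regular model with at least one square.

Substitute $v\mapsto avb$ for each active vertical edge, where $a$ and $b$ are a bounded prefix and suffix of $\sigma(v)$. If they are long enough, then $\alpha$ and $\gamma'$ can be cancelled in every equation (1). We assume this has been done.

By horizontal regularity, the squares are arranged in cycles, which we call *cylinders*. A cylinder $C$ with $k_C$ squares has equations
$$h_iQ_i=P_ih_{i+1}\qquad(i\in\mathbb Z/k_C\mathbb Z),$$
where each $P_i$ and each $Q_i$ consists of one vertical edge and constants. Put $R_i=P_iP_{i+1}\cdots P_{i+k_C-1}$. Then $R_iP_i=P_iR_{i+1}$ identically. The equations also give
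$$R_ih_i=h_iQ_i\cdots Q_{i+k_C-1},$$
so $\sigma(h_i)$ is a prefix of $\sigma(R_i)^\omega$.

For each periodicity equation $\alpha h_i=h_i\beta$ of an active horizontal edge, add to $\mathcal S$ the equation $\alpha R_i=R_i\alpha$. Let $\mathcal W$ be the solution set of the enlarged system. We define two kinds of *twists* on $\mathcal W$.

**Cylinders.** The twist $T_C$ replaces the value of each $h_i$ by that of $R_ih_i$. It preserves the squares because $R_iP_i=P_iR_{i+1}$, and the periodicity equations because $\alpha$ commutes with $R_i$. For the same reasons, if the value of each $h_i$ starts with that of $R_i$, then deleting these prefixes gives an element of $\mathcal W$.

The twist adds $r_C(w)\,\xi_C$ to the edge lengths. Here $r_C(w)=|w(R_i)|$, and $\xi_C$ is the cocycle equal to $1$ on the $h_i$ and to $0$ elsewhere. The edges of $R_1$ form a cycle $z_C$ of holonomy $(0,k_C)$, and $r_C(w)=|z_C|_w+\text{const}$.

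**Inactive edges.** If $e$ is inactive and periodic, the words $\alpha$ in its periodicity equations commute, by Fine and Wilf's theorem applied to $\sigma(e)$. Let $T_e$ prefix one of them to the value of $e$. If $e$ is inactive and not periodic, let $T_e$ prefix a fixed letter. In both cases $T_e$ preserves $\mathcal W$. It adds $r_e\xi_e$ to the edge lengths, where $r_e>0$ is constant and the cocycle $\xi_e$ is the indicator of $e$.

For a cylinder or inactive edge $j$, put $g_j=\xi_j(g)$. No twist changes any of the numbers $r_j$, and
$$\Lambda(T_jw)=\Lambda(w)+g_j\,r_j(w). \tag{4}$$
The first coordinate of the relation $\operatorname{hol}(g)=0$ reads
$$\sum_Cg_C+\sum_{e\text{ inactive}}\operatorname{hol}_1(e)\,g_e=0. \tag{5}$$

**Lemma 4.3.** *Assume that $\sigma\in\mathcal W$. Let $\tau$ be a bounded product of $m$-th powers of twists such that $\Lambda\circ\tau-\Lambda$ is a constant $c\neq0$ on $\mathcal W$. If $c\,g_j<0$ for some $j$, then $\sigma$ is bounded.*

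*Proof.* Apply Lemma 4.2 with $\phi_N=T_j^N$, and let $w'=\tau^kT_j^Nw$ be the resulting solution on the grid.

The active vertical edges have the same values under $w$ and $w'$. Apply Lemma 2.5(3) to a cycle $z_C$. For a suitable bounded $B$, it shows that $q(w')$ is non-negative, and bounded independently of $N$.

By Lemma 2.5(2), $L(w')\ge N$. Also, $L(w')$ is an affine function of $(p(w'),q(w'))$ with bounded coefficients, those of $p(w')$ and $q(w')$ being positive. So $p(w')\ge0$ for a suitable bounded $N$. Then $w'\circ\theta$ is bounded and admissible. ∎

**Corollary 4.4.** *If $\sigma\in\mathcal W$ and some inactive edge $e$ satisfies $\operatorname{hol}_1(e)\,g_e\ne0$, then $\sigma$ is bounded.*

*Proof.* Take $\tau=T_e^m$, so that $c=mg_er_e$. Holonomies are non-negative, so (5) provides some $j$ with $g_eg_j<0$. ∎

### 4.4 Long cylinders

**Proposition 4.5.** *In a bounded, horizontally regular model, if $p/q$ exceeds a suitable bounded threshold, then $\sigma$ is bounded.*

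*Proof.* By Proposition 4.1, we may assume that there is a square. We have $|\sigma(R_i)|=O(q)$ and $|\sigma(h_i)|=p+O(1)$. Fine and Wilf's theorem therefore shows that $\sigma\in\mathcal W$. By Corollary 4.4 and (5), we may assume that $\sum_Cg_C=0$.

Put $D=m\cdot n!$ and $\tau=\prod_CT_C^{D/k_C}$. By (4),
$$\Lambda(\tau w)-\Lambda(w)=|\mu|_w+\text{const},\qquad\text{where}\quad\mu=\sum_C\frac{D\,g_C}{k_C}\,z_C .$$

We claim that $\mu$ is rationally null-homologous. This is clear if all the $g_C$ vanish, so suppose that $g_{C}\neq0$ for some $C$. Then $g$ is non-zero in homology, and it spans the kernel of $\operatorname{hol}$ by Lemma 2.5(1). Now $\operatorname{hol}(\mu)=(0,D\sum g_C)=0$, so $\mu$ is homologous to $tg$ for some $t\in\mathbb Q$. Since $\mu$ involves only vertical edges, $0=\xi_C(\mu)=tg_C$. Hence $t=0$, which proves the claim.

It follows that $\Lambda\circ\tau-\Lambda$ is a constant $c$. If $c\ne0$, the $g_C$ are not all zero. Their sum is zero, so both signs occur, and Lemma 4.3 applies.

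Suppose that $c=0$. Since $p/q$ is large, each $\sigma(h_i)$ starts with $\sigma(R_i)^{D}$. So $\sigma=\tau\sigma'$ for some $\sigma'\in\mathcal W$, and $\sigma'$ is on the grid. The cycles $z_C$ have the same length under both solutions, so $q(\sigma')=q+O(1)\geq0$. The edge lengths have changed by $O(q)$, so $p(\sigma')=p+O(q)\ge0$. Thus $\sigma'\circ\theta$ is admissible. But $L(\sigma')<L(\sigma)$ by Lemma 2.5(2), which contradicts the choice of $\sigma$. ∎

## 5. Tori

Consider a bounded regular model with at least one square. Gluing its squares along their common sides gives a closed oriented surface $S$. The complex $K$ is obtained from $S$ by identifying some vertices and adding the inactive edges.

**Lemma 5.1.** *The surface $S$ is a torus. Its vertices can be identified with a finite abelian group $G$, generated by two elements $a,b$, so that its edges are*
$$h_s:s\to s+a,\qquad v_s:s\to s+b\qquad(s\in G),$$
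*and its squares are bounded by the paths $h_sv_{s+a}$ and $v_sh_{s+b}$.*

*Proof.* A cocycle on $S$ extends by zero to a cocycle on $K$. So $H^1(K;\mathbb Q)\to H^1(S;\mathbb Q)$ is onto, and the first Betti number of $S$ is at most $3$.

Mapping each square to the unit square makes $S$ a branched cover of $\mathbb R^2/\mathbb Z^2$. Each component thus has genus at least $1$, and so $S$ is a single torus. By the Riemann–Hurwitz formula the cover is unbranched. Hence $S=\mathbb R^2/\Gamma$ for a subgroup $\Gamma$ of finite index in $\mathbb Z^2$. Take $G=\mathbb Z^2/\Gamma$. ∎

The aim of this section is the following.

**Proposition 5.2.** *If no active edge is periodic, then $\sigma$ is bounded.*

Under this hypothesis, the construction of $\mathcal W$ in Section 4.3 adds no equation, in either direction. Every edge has non-zero holonomy. So by Corollary 4.4 and its vertical counterpart, we may assume that $g_e=0$ for every inactive edge $e$. The maps defined below leave the values of the inactive edges unchanged.

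### 5.1 A finite graph of systems

We first move all constants to the middle of the equations. In (1), cancel the common part of $\alpha$ and $\alpha'$. If a non-empty $\alpha$ remains, then $\sigma(v')$ starts with $\alpha$, and we substitute $v'\mapsto\alpha v'$ and cancel again. The only other occurrence of $v'$ is as a right side, where this just lengthens a middle constant. We treat $\alpha'$, $\gamma$ and $\gamma'$ in the same way. The squares now read
$$\mathcal T(a,b):\qquad h_s\,c_{s+a}\,v_{s+a}=v_s\,d_{s+b}\,h_{s+b}\qquad(s\in G),$$
for some bounded words $c_s,d_s\in A^*$.

Keep $G$ and these words fixed, and define $\mathcal T(a,b)$ by the same formula for every generating pair $(a,b)$ of $G$. The substitution
$$h_s\mapsto v_s\,d_{s+b}\,h_{s+b}\qquad(s\in G) \tag{6}$$
turns the equation of index $s$ in $\mathcal T(a,b)$, after cancelling $v_sd_{s+b}$, into the equation of index $s+b$ in $\mathcal T(a-b,b)$. So it maps solutions of $\mathcal T(a-b,b)$ to solutions of $\mathcal T(a,b)$. Its image contains every solution in which each $h_s$ is at least as long as $v_sd_{s+b}$. On the complex and the holonomies, its effect is that of the horizontal move. Symmetrically,
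$$v_s\mapsto h_s\,c_{s+a}\,v_{s+a} \tag{7}$$
maps solutions of $\mathcal T(a,b-a)$ to solutions of $\mathcal T(a,b)$.

Let $\mathcal G$ be the directed graph on generating pairs, with arrows from $(a,b)$ to $(a-b,b)$ and to $(a,b-a)$. Both operations are permutations of a finite set, so every arrow lies on a directed loop.

A directed path in $\mathcal G$ defines a map from the solutions at its end to the solutions at its origin. This map acts on edge lengths by an affine map that is invertible over $\mathbb Z$. It never decreases the minimal length of an active edge.

### 5.2 The effect of a loop

On the torus of $\mathcal T(a,b)$, every rational cocycle has the form
$$x\,\eta_h+y\,\eta_v+\delta f,$$
where $\eta_h,\eta_v$ are the indicators of the horizontal and vertical edges, and $\delta f$ is the coboundary of a function $f:G\to\mathbb Q$. The numbers $x,y$ and the cocycle $\delta f$ are unique. The linear parts of (6) and (7) act on $(x,y)$ by elementary matrices and leave $f$ unchanged.

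In our model, $\eta_h(g)=\eta_v(g)=0$, because $\operatorname{hol}(g)=0$ and $g$ involves no inactive edge. So there are numbers $\kappa_s$, with sum zero, such that evaluation on $g$ is the linear form
$$\kappa(x\eta_h+y\eta_v+\delta f)=\sum_{s\in G}\kappa_sf(s).$$
This formula defines $\kappa$ at every vertex of $\mathcal G$, and the linear parts of (6) and (7) preserve it. Since the lengths of two solutions differ by a cocycle, we obtain the following.

**Lemma 5.3.** *If $\tau$ is the map of a directed loop at $(a,b)$, then $\Lambda\circ\tau-\Lambda$ is a constant $c(\tau)$ on the solutions of $\mathcal T(a,b)$. Moreover $c(\tau^N)=N\,c(\tau)$.* ∎

**Lemma 5.4.** *If $\kappa\neq0$, there is a vertex $(a',b')$ of $\mathcal G$, reachable from $(a,b)$, at which the numbers $\kappa(\xi_C)$ take both signs as $C$ ranges over the cylinders.*

*Proof.* Choose a character $\chi:G\to\mathbb C^*$ with $\sum_s\kappa_s\chi(s)\ne0$. Its image is cyclic, so $\chi(a)=\zeta^i$ and $\chi(b)=\zeta^j$ for some $\zeta$ and some positive integers $i,j$. Follow the subtractive Euclidean algorithm on $(i,j)$ until the entries are equal, and then subtract the first from the second. This gives a path in $\mathcal G$ to a pair $(a',b')$ with $\chi(b')=1$.

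The character $\chi$ is constant on the cosets of $\langle b'\rangle$. So the indicator $f$ of some coset satisfies $\kappa(\delta f)\ne0$.

In $\mathcal T(a',b')$, the horizontal edges of a cylinder are the $h_s$ with $s$ in one coset of $\langle b'\rangle$. The cocycle $\delta f$ is constant on these edges and vanishes on vertical edges. It is therefore a combination of the $\xi_C$, and some $\kappa(\xi_C)$ is non-zero. Finally, $\sum_C\kappa(\xi_C)=\kappa(\eta_h)=0$. ∎

### 5.3 Proof of Proposition 5.2

Follow the Euclidean algorithm on $(p,q)$, using (6) and (7) as moves. After a bounded number of moves, we find two times $i<j$ with the same vertex of $\mathcal G$ and the same edge lengths modulo $m$.

We work in the model at time $i$, and call its vertex $(a,b)$ and its parameters $(p,q)$. Let $\sigma'$ and $(p',q')$ be the solution and the parameters at time $j$. Then $\sigma'$ is also a solution of $\mathcal T(a,b)$, and $\sigma=\tau\sigma'$ for a bounded loop $\tau$.

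The torus contains a cycle of horizontal edges and a cycle of vertical edges. By Lemma 2.5(3), there is a bounded $B$ such that:

$(*)$ *if $w$ is on the grid and all its active edges have length at least $B$, then $w\circ\theta$ is admissible.*

**Case 1: $c(\tau)=0$.** Then $\sigma'$ is on the grid, and $\sigma'\circ\theta$ is admissible by $(*)$. The edge lengths of $\sigma$ and $\sigma'$ differ by
$$(p-p')\eta_h+(q-q')\eta_v+O(1).$$
Both coefficients are non-negative, and at least one is large. By Lemma 2.5(2), $L(\sigma')<L(\sigma)$. This contradicts the choice of $\sigma$.

**Case 2: $c(\tau)\ne0$.** Replace $\tau$ by a bounded power that preserves edge lengths modulo $m$, and put $c=c(\tau)$. Since $\Lambda$ is not constant on the solutions, $\kappa\ne0$. Lemma 5.4 gives a vertex $(a',b')$ and a cylinder $C$ of $\mathcal T(a',b')$ with $c\,\kappa(\xi_C)<0$.

Let $\pi$ be the map of a bounded path from $(a,b)$ to $(a',b')$, and $\pi'$ that of a bounded path back. Replace $\pi'$ by $\pi'(\pi\pi')^{k-1}$ for a suitable bounded $k$. We may then assume that the loop $\pi\pi'$ preserves edge lengths modulo $m$, and that $c$ divides $c(\pi\pi')$. For $\phi_N=\pi T_C^N\pi'$, we have
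$$\Lambda(\phi_Nw)=\Lambda(w)+c(\pi\pi')+N\,\kappa(\xi_C)\,r_C(\pi'w).$$

So Lemma 4.2 applies, and gives a bounded solution on the grid. None of the maps used decreases the minimal length of an active edge, so all its active edges have length at least $B$. By $(*)$, it gives a bounded admissible solution. ∎

## 6. Endgame

### 6.1 Bounding a shortest solution

*Proof of Proposition 2.1.* Start with the model of Proposition 2.7 and perform Euclidean moves. Stop as soon as Lemma 2.4 or one of Propositions 4.1, 4.5 (in either direction) and 5.2 applies. Each move increases the size of the model by a computable amount. So it is enough to show that we stop after a bounded number of moves.

Call a maximal sequence of consecutive moves in the same direction a *run*. Among the first $n+1$ moves of a horizontal run, one leaves the number of squares unchanged. By Lemma 3.2(1), the model just before that move is horizontally regular. Unless we stop there, Proposition 4.5 bounds $p/q$, and hence the number of moves left in the run. The length of a run is therefore at most a computable function of the size of the model at its start. It remains to bound the number of runs.

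The number of squares never increases. So after a bounded number of runs, there are two consecutive moves in different directions that both preserve it. By Lemma 3.2(1), the model between them is regular. All later models are regular by Lemma 3.2(2).

From then on, $\nu_h$ and $\nu_v$ are non-decreasing and at most $n$. After a bounded number of further runs, there are two consecutive moves in different directions that preserve both numbers. By Lemma 3.2(2), the horizontal one gives $\nu_h\le\nu_v$ and the vertical one gives $\nu_v\le\nu_h$. Let $\nu$ be the common value.

The model between these two moves has a set $\mathcal P$ of $\nu$ squares whose sides are all periodic. By regularity, the bottoms of these squares exhaust the periodic active horizontal edges, and so do their tops. The same holds for their left and right sides. Hence any square sharing a side with a square of $\mathcal P$ belongs to $\mathcal P$.

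The surface is connected by Lemma 5.1, so $\nu=n$ or $\nu=0$. Proposition 4.1 applies in the first case and Proposition 5.2 in the second. ∎

### 6.2 Proof of the main results

*Proof of Theorem 2.* Write $\Phi\cap\Pi(\mathcal E)$ as a finite union of linear sets with independent periods. A linear set with three independent periods does not lie in finitely many planes, so each of these sets has at most two. Lemma 1.2 handles those with at most one period. For a set with two periods, Proposition 2.1 gives a computable bound on the length of a shortest admissible solution, if there is one. We test all assignments up to that length. ∎

*Proof of Corollary 3 and Theorem 1.* Suppose that $d(\mathcal E)\le3$ and that we are given length equalities. If they hold on all of $\Pi(\mathcal E)$, they can be discarded, and Makanin's algorithm decides the problem. Otherwise they cut out a possibly empty affine subspace of $\Pi(\mathcal E)$ of dimension at most $2$, and Theorem 2 applies. This proves the first assertion, and Theorem 1 follows because $d(\mathcal E)\le|X|$.

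If $d(\mathcal E)\le2$, every Presburger set satisfies the hypothesis of Theorem 2. This proves the second assertion. ∎
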